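\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\fB{\mathfrak{B}}
\def\cN{\mathcal{N}}
\def\hH{\hat{H}}
\def\OL{\mathrm{O}\Lambda}
\def\OP{\mathrm{OPol}}
\def\a{\alpha}
\def\k{\kappa}
\def\om{\omega}
\def\d{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Odd symmetric functions and the first integrals\\ of the quantised Volterra hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper continues the study of the non-deformation quantisation of the Volterra hierarchy, for which Carpentier, Mikhailov and Wang ({\em Nonlinearity 37, 095033, 2024}) constructed commuting Hamiltonians. We give a closed formula for the coefficients of these Hamiltonians. We then determine all first integrals when the quantisation parameter is not a root of unity. On the infinite lattice they form the noncommutative algebra of odd symmetric functions of Ellis and Khovanov, and the Hamiltonians generate its centre. This algebra contains a sequence of supercharges, which makes the generic energy levels of open chains exponentially degenerate. At roots of unity of order divisible by four we find the whole spectrum of a generic open chain of even length. Finally, for every even period we list all polynomial first integrals of the periodic system and prove that it is integrable.
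\end{abstract}

\section{Introduction}

In this paper we study a quantisation of the Volterra hierarchy that has no commutative limit. It was found by Mikhailov \cite{Mik} with the method of quantisation ideals, in which a dynamical system on a free associative algebra is projected to a quotient having a basis of normally ordered monomials.

The nonabelian Volterra lattice $\d_{t_1}(u_n)=u_{n+1}u_n-u_nu_{n-1}$ has commuting symmetries $\d_{t_\ell}(u_n)=K^{(\ell)}_n$ of degree $\ell+1$. Carpentier, Mikhailov and Wang \cite{CMW22} proved that they all admit the standard quantisation, in which $u_nu_{n+1}=\om u_{n+1}u_n$ and distant variables commute. They also proved that the flows with even $\ell$ admit the {\em non-deformation quantisation}
\begin{equation}\label{comm}
u_nu_{n+1}=\om_n u_{n+1}u_n,\qquad u_nu_m=-u_mu_n\ \ \mbox{if}\ |n-m|\geq2,\qquad \om_n=(-1)^n\om ,
\end{equation}
where $\om\in\C^*$. In \cite{CMW24} they wrote these flows in the Heisenberg form, with commuting Hamiltonians
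\begin{equation}\label{ham}
\hH_\ell=\sum_{k\in\Z}\ \sum_{\a\in\cN^\ell}\frac{1-\om^\ell}{1-\om_k^{\nu(\a,0)}}\,P_\a(\om_k)\,u_{\a+k},\qquad \ell=2,4,6,\ldots
\end{equation}
(the notation is recalled in Section \ref{sec21}). For the standard quantisation the analogues of the polynomials $P_\a$ are products of Gaussian binomials. For (\ref{comm}) no formula was obtained, and $P_\a$ had to be found by normally ordering a sum of words. The question whether there are further first integrals was not settled, and for periodic chains a complete set was exhibited only for period four.

We first give a closed formula for $P_\a$ (Proposition \ref{propP}), and show that in general it cannot be reduced to a product of Gaussian binomials. Our main result concerns the elements
\begin{equation}\label{T}
T_k=\sum_{n_i-n_{i+1}\geq 2}u_{n_1}u_{n_2}\cdots u_{n_k},\qquad T_0=1 .
\end{equation}
If $\om$ is not a root of unity, then the ordered monomials $T_1^{m_1}T_2^{m_2}\cdots$ form a basis of {\em all} first integrals of each flow, both on the infinite lattice and on open chains (Theorem \ref{main}). The algebra of first integrals is the algebra of odd symmetric functions \cite{EK,EKL}. In particular,
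\begin{equation}\label{rel}
\begin{array}{ll}
T_iT_j=T_jT_i,& i+j\ \mbox{even},\\[2pt]
T_iT_j+(-1)^iT_jT_i=(-1)^iT_{i+1}T_{j-1}+T_{j-1}T_{i+1},\quad & i+j\ \mbox{odd},\ j\geq1 .
\end{array}
\end{equation}
On the infinite lattice the Hamiltonians (\ref{ham}) generate precisely the centre of this algebra, and together with $1$ and $T_1$ they span the local first integrals. The noncommutativity has spectral consequences, which we derive in Theorems \ref{susy} and \ref{roots}. For periodic chains the algebra of first integrals is different, and it is found for every even period in Theorem \ref{per}.

The standard quantisation goes back to Inoue and Hikami \cite{IH}, and quantisation ideals for many other lattices are constructed in \cite{CMW25}. The work closest to ours is the note \cite{WCM} by Wang, Carpentier and Mikhailov. It states that the elements (\ref{T}) are first integrals already on the free algebra and that they commute in the standard quantisation. In the non-deformation case it obtains the Hamiltonians from the generating function (\ref{gen}) below. Thus neither the $T_k$ nor (\ref{gen}) are new, although we derive what we need about them. The relations (\ref{rel}) in the Volterra algebra, the completeness theorems and the spectral results do not appear there. For commuting distant variables, sums of the form (\ref{T}) are the charges in Fendley's solution \cite{Fen} of Baxter's clock chain \cite{Bax}.

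\section{The Volterra hierarchy and its non-deformation quantisation}

In this section we fix the notation, compute the polynomials $P_\a$ and derive the Heisenberg equations.

\subsection{The hierarchy and the quantum algebras}\label{sec21}

For $\a\in\Z^\ell$ we put $u_\a=u_{\a_1}\cdots u_{\a_\ell}$. We denote by $\a+k$ the sequence with entries $\a_i+k$, by $\nu(\a,i)$ the number of entries equal to $i$, and by $\nu(\a,\geq i)$ the number of entries not less than $i$. A word $u_\a$ is called {\em slow} if $\a_{i+1}\geq\a_i-1$ for all $i$. Let $X^{(\ell)}_n$ be the sum of the slow words of length $\ell$ with $\a_1\geq n\geq\a_\ell$. The indices of each such word fill an interval containing $n$. The Volterra hierarchy consists of the commuting derivations \cite{CW,CMW24}
\[
\d_{t_\ell}(u_n)=K_n^{(\ell)}=X^{(\ell)}_{n+1}u_n-u_nX^{(\ell)}_{n-1}
\]
of the free algebra $\C\langle u_n;\,n\in\Z\rangle$. We omit the constant rescaling of $t_\ell$ used in \cite{CMW24}. Both $\sum_nX^{(\ell)}_{n+1}u_n$ and $\sum_n u_nX^{(\ell)}_{n-1}$ equal the sum of the slow words of length $\ell+1$ with $\a_1>\a_{\ell+1}$. Hence
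\begin{equation}\label{sumK}
\sum_{n\in\Z}K^{(\ell)}_n=0 .
\end{equation}

Let $\fB$ be the algebra with relations (\ref{comm}). The monomials $u_\a$ with nonincreasing $\a$ form a basis of it. Let $\widehat\fB$ be the algebra of formal, possibly infinite, linear combinations of basis monomials of bounded degree. Its product is well defined because a monomial has finitely many factorisations. An element of $\widehat\fB$ is {\em local} if the difference $\a_1-\a_\ell$ is bounded over its monomials.

Setting some of the generators to zero is a homomorphism, which we call a {\em restriction}. It commutes with the flows. Keeping only $u_1,\ldots,u_M$ gives the algebra $\fB_M$ of the {\em open chain}, which has no zero divisors. We use the same symbol for an element and for its restriction to $\fB_M$. A chain on any other interval is isomorphic to some $\fB_M$, with parameter $\om$ or $-\om$. An element of $\widehat\fB$ vanishes if its restrictions to all finite intervals vanish.

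For nonincreasing $\a\in\Z^\ell$, let $P_\a(\om)$ be the coefficient of $u_\a$ in $X_0^{(\ell)}\in\fB$. Then $P_\a(\om_k)$ is the coefficient of $u_{\a+k}$ in $X_k^{(\ell)}$. The set $\cN^\ell$ in (\ref{ham}) consists of the $\a$ with $\a_\ell=0$ and $\a_i-\a_{i+1}\in\{0,1\}$. For even $\ell$ we shall use the identity
\[
\bigl(1-(-1)^{\nu(\a,\geq2)}\om^{\nu(\a,1)}\bigr)P_\a(\om)=\bigl(1-(-1)^{\nu(\a,\geq0)}\om^{\nu(\a,0)}\bigr)P_{\a-1}(-\om),
\]
proved in \cite{CMW22} and recalled in \cite[Section 2.2]{CMW24}. Let $\tau_n$ be the automorphism that multiplies $u_m$ by $-1$, $\om_n$ or $1$ according as $m<n$, $m=n$ or $m>n$. Then the identity and its shifts read
\begin{equation}\label{cmw}
(1-\tau_{n+1})X^{(\ell)}_n=(1-\tau_n)X^{(\ell)}_{n+1},\qquad \ell\ \mbox{even}.
\end{equation}

\subsection{The Hamiltonians in normal ordering}

We use two standard properties of the Gaussian binomials. The first holds when $ab=tba$:
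\begin{equation}\label{gauss}
(a+b)^m=\sum_j\binom mj_t b^ja^{m-j},\qquad \prod_{r=0}^{m-1}(1-t^ry)^{-1}=\sum_{s\geq0}\binom{s+m-1}{s}_ty^s .
\end{equation}

Fix $d\geq 0$, set $u_n=0$ for $n>d$, and work with formal power series. Let $F_n$ be $1$ plus the sum of the slow words whose indices are all at least $n$ and whose last index is $n$. Cutting a word after each letter $u_n$ gives a continued fraction of the kind studied by Flajolet \cite{Fla}:
\[
F_n=(1-F_{n+1}u_n)^{-1},\qquad F_{d+1}=1 .
\]
Write $F_{n+1}u_n=a_n+b_n$, where $a_n$ collects the terms of odd degree and $b_n$ those of even degree. The point is that these two parts generate a quantum plane.

\begin{Lem}\label{plane}
For $n\leq d$ we have $a_nb_n=\om_nb_na_n$. Moreover, for $m\geq1$ and $0\leq j\leq m$,
\[
b_{n-1}^ja_{n-1}^{m-j}=\om_{n-1}^{j(j-1)/2}\sum_{s,j'\geq0}\binom{s+m-1}{s}_{\om^2}\binom{j'+j+2s+m-1}{j'}_{\om_n}b_n^{j'}a_n^{j+2s}u_{n-1}^m .
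\]
\end{Lem}
\begin{proof}
The first relation holds for $n=d$, since $b_d=0$. Assume it for $n$, and write $a=a_n$, $b=b_n$, $t=\om_n$, $v=u_{n-1}$. Each monomial of $a$ or $b$ contains $u_n$ once, and its other letters anticommute with $v$. Hence $va=-t\,av$ and $vb=t\,bv$. Put
\[
c=(1-b)^{-1}a,\qquad w=(1-b)^{-1}v .
\]
Then $cw=(1-b)^{-1}(1-tb)^{-1}av$ and $wc=(1-b)^{-1}(1-tb)^{-1}va$, so $wc=-t\,cw$. We have $F_n=(1-c)^{-1}(1-b)^{-1}$, where $c$ is odd and $b$ is even. Therefore
\[
a_{n-1}=(1-c^2)^{-1}w,\qquad b_{n-1}=c\,a_{n-1}.
\]
It follows that $a_{n-1}c=\om_{n-1}c\,a_{n-1}$. This gives the first relation for $n-1$, and also
\[
b_{n-1}^ja_{n-1}^{m-j}=\om_{n-1}^{j(j-1)/2}\,c^j\prod_{r=0}^{m-1}(1-t^{2r}c^2)^{-1}\,w^m .
\]
Finally, $c^iw^m=\prod_{r=0}^{i+m-1}(1-t^rb)^{-1}\,a^iv^m$. Expanding both products by (\ref{gauss}) gives the formula.
\end{proof}

\begin{Pro}\label{propP}
Let $\a\in\cN^\ell$, $d=\a_1$ and $\k_i=\nu(\a,i)$. Then
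\begin{equation}\label{P}
P_\a(\om)=\sum\binom{\k_0}{j_0}_\om\ \prod_{i=1}^d\om_{i-1}^{j_{i-1}(j_{i-1}-1)/2}\binom{s_i+\k_{i-1}-1}{s_i}_{\om^2}\binom{\k_i+\k_{i-1}-1}{j_i}_{\om_i},
\end{equation}
where the sum is over the nonnegative integers $j_0,\ldots,j_d,s_1,\ldots,s_d$ such that $j_d=0$ and $j_{i-1}+j_i+2s_i=\k_i$ for $1\leq i\leq d$.
\end{Pro}
\begin{proof}
By definition $P_\a$ is the coefficient of $u_d^{\k_d}\cdots u_0^{\k_0}$ in $F_0$. The part of $F_0$ of degree $\k_0$ in $u_0$ is
\[
(a_0+b_0)^{\k_0}=\sum_{j_0}\binom{\k_0}{j_0}_\om b_0^{j_0}a_0^{\k_0-j_0}.
\]
Apply Lemma \ref{plane} for $n=1,\ldots,d$ in turn, keeping at each step the terms of degree $\k_n$ in $u_n$. At the end we have $a_d=u_d$ and $b_d=0$.
\end{proof}

\begin{Ex}
For $\a=(2,1,1,0)$ the sum has the single term $j_0=j_1=1$, so $P_\a=1-\om$, as in \cite{CMW24}. For $\a=(2,2,1,1,0,0)$ the pairs $(j_0,j_1)=(0,0),(2,0),(0,2)$ give
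\[
P_\a=(1+\om^2)^2+\om(1+\om^2)-\om(1-\om+\om^2)=1+3\om^2+\om^4 .
\]
The zeros of this polynomial are nonzero and lie off the unit circle. Thus no product of Gaussian binomials in $\pm$ powers of $\om$ can replace (\ref{P}).
\end{Ex}

From now on $\ell$ is even. The second formula in the next theorem is stated in \cite{CMW24}, where its proof is not written out, so we include one.

\begin{theorem}\label{heis}
Let $\om$ not be a root of unity, and let $\hH_\ell$ be given by (\ref{ham}) and (\ref{P}). Then
\begin{equation}\label{Heis}
(1-\om^\ell)X_n^{(\ell)}=(1-\tau_n)\hH_\ell,\qquad (1-\om^\ell)K_n^{(\ell)}=[\hH_\ell,u_n].
\end{equation}
\end{theorem}
\begin{proof}
Compare the coefficients of a monomial of degree $\ell$ whose indices fill an interval $[k,k']$; no other monomials occur. If $n\notin[k,k']$, then $\tau_n$ fixes the monomial and both coefficients in the first formula vanish. For $n=k$ they agree by (\ref{ham}). For $n\in[k,k']$ the eigenvalue of $\tau_n$ on the monomial is not $1$, so (\ref{cmw}) carries the equality from $n$ to $n+1$.

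Next, $u_n\tau_{n-1}(u_m)=-\tau_{n+1}(u_m)u_n$ for every $m$, by (\ref{comm}). As $\hH_\ell$ has even degree, $u_n\tau_{n-1}(\hH_\ell)=\tau_{n+1}(\hH_\ell)u_n$. Substituting the first formula into $K_n^{(\ell)}$ now gives the second.
\end{proof}

\section{First integrals of the quantised Volterra hierarchy}

By Theorem \ref{heis}, when $\om$ is not a root of unity the first integrals of $\d_{t_\ell}$ are the elements commuting with $\hH_\ell$. We compute this centraliser by restricting to every second site, in the manner of the Harish-Chandra homomorphism.

\subsection{Open chains and the infinite lattice}

Let $N=\lceil M/2\rceil$. The elements $x_i=u_{2i-1}$, $1\leq i\leq N$, of $\fB_M$ anticommute. They generate an algebra $\OP_N$ in which their squares are central. Let $\rho:\fB_M\to\OP_N$ set all generators with even index to zero. Then
\[
\rho(\hH_\ell)=\sum_{i=1}^Nx_i^\ell,\qquad \rho(T_k)=e_k:=\sum_{i_1>\cdots>i_k}x_{i_1}\cdots x_{i_k}.
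\]
Up to renumbering the variables and changing their signs, the $e_k$ are the odd elementary symmetric polynomials of \cite{EKL}. They generate the algebra $\OL_N$ of {\em odd symmetric polynomials}, and they satisfy (\ref{rel}) \cite[Lemma 2.3]{EKL}. The graded inverse limit of the $\OL_N$ is the algebra $\OL$ of odd symmetric functions.

We first prove four lemmas. In the last three, $\om$ is not a root of unity. Call a set of integers {\em sparse} if it contains no two consecutive ones. For a sparse set $S$ let $u_S$ be the product of the $u_n$, $n\in S$, in decreasing order, so that $T_k=\sum_{|S|=k}u_S$. The first lemma is a signed version of a pairing argument used for free fermion chains (see \cite{FP}).

\begin{Lem}\label{lemT}
We have $T_1T_k+(-1)^kT_kT_1=(1+(-1)^k)T_{k+1}$. All $T_k$ and all $\hH_\ell$ commute with $\hH_2=T_1^2$.
\end{Lem}
\begin{proof}
The left-hand side is the sum of $\langle n,S\rangle=u_nu_S+(-1)^ku_Su_n$ over all $n$ and all sparse $S$ with $|S|=k$. There are three cases.

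(i) Either $n\in S$, or both $n-1$ and $n+1$ lie in $S$. Then $u_nu_S=(-1)^{k-1}u_Su_n$, because $u_n$ anticommutes with $u_{n+1}u_{n-1}$. So $\langle n,S\rangle=0$.

(ii) Exactly one neighbour $m$ of $n$ lies in $S$. Put $S'=S\setminus\{m\}$. The set $S'\cup\{n\}$ is sparse, and $u_S=\epsilon u_mu_{S'}$, $u_{S'\cup\{n\}}=\epsilon u_nu_{S'}$ with the same sign $\epsilon$. Hence $\langle n,S\rangle=\epsilon[u_n,u_m]u_{S'}$ cancels with $\langle m,S'\cup\{n\}\rangle$.

(iii) None of $n-1,n,n+1$ lies in $S$. Then $\langle n,S\rangle=2u_nu_S$. A sparse set of size $k+1$ arises in $k+1$ ways, with total coefficient $2\sum_{i=0}^{k}(-1)^i=1+(-1)^k$.

This proves the identity. Thus $T_1$ commutes with $T_k$ for odd $k$, and for even $k$ we get $[T_1^2,T_k]=2[T_1,T_{k+1}]=0$. Finally, $[\hH_\ell,T_1]=0$ by (\ref{sumK}) and (\ref{Heis}).
\end{proof}

\begin{Lem}\label{inj}
The map $\rho$ is injective on the centraliser of $\hH_\ell$ in $\fB_M$.
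\end{Lem}
\begin{proof}
Let $f\neq0$ commute with $\hH_\ell$. Grade $\fB_M$ by the total degree in $u_2,u_4,\ldots$. The lowest component of $f$ commutes with $\sum x_i^\ell$. So does each of its nonzero parts $u_2^{\beta_1}u_4^{\beta_2}\cdots g$ with fixed exponents $\beta_i$ and $g\in\OP_N$. With $\beta_0=0$, and $\beta_N=0$ if $M$ is odd, this says that
\[
\sum_{i=1}^N\bigl(\om^{\ell(\beta_i-\beta_{i-1})}-1\bigr)x_i^\ell\,g=0 .
\]
Hence all $\beta_i$ vanish, and the lowest component is $\rho(f)$.
\end{proof}

The commutators $[\hH_\ell,T_k]$ and $[\hH_\ell,\hH_m]$ commute with $\hH_2$ and are annihilated by $\rho$. Lemma \ref{inj} therefore gives
\begin{equation}\label{commute}
[\hH_\ell,T_k]=0,\qquad[\hH_\ell,\hH_m]=0
\end{equation}
on every open chain, and hence in $\widehat\fB$.

For $1\leq i<N$, let $R_i\subset\OP_N$ be the subalgebra generated by $x_i+x_{i+1}$, $x_ix_{i+1}$ and the $x_j$ with $j\neq i,i+1$. Any two of these generators commute or anticommute.

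\begin{Lem}\label{rank1}
If $f\in\fB_M$ commutes with $\hH_\ell$, then $\rho(f)\in R_i$ for all $i$.
\end{Lem}
\begin{proof}
Set to zero all generators with even index except $y=u_{2i}$, and write $x=x_i$, $z=x_{i+1}$. Then $\hH_\ell$ becomes $h+\sum_{j\neq i,i+1}x_j^\ell$, where $h$ is the Hamiltonian of the chain $x,y,z$. The last sum is central, and $h$ commutes with the $x_j$ in it. Expand $f$ in monomials in these $x_j$. Each coefficient is a polynomial in $x,y,z$ commuting with $h$. It suffices to show that such a polynomial lies in the algebra generated by $x+y+z$ and $zx$.

Let $g(x,z)y^d$ be its part of highest degree in $y$. The highest part of $h$ is $y^\ell$, so $g$ commutes with $y^\ell$. Since $y^\ell x^az^b=\om^{\ell(b-a)}x^az^by^\ell$, the element $g$ is a polynomial in $zx$. By (\ref{commute}), $g\,(x+y+z)^d$ commutes with $h$. We subtract it and conclude by induction on $d$.
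\end{proof}

For $\phi\in\OP_N$ let $c(\mu)$ be the coefficient of $x^\mu=x_1^{\mu_1}\cdots x_N^{\mu_N}$. If $\phi\neq0$, its {\em shape} is the lexicographically largest of the nonincreasing rearrangements of the $\mu$ with $c(\mu)\neq0$. Put
\[
\sigma(a,b)=(-1)^{ab+\min(a,b)} .
\]

\begin{Lem}\label{swap}
Let $\phi\in R_i$ have shape $\lambda$, and let $\mu$ be a permutation of $\lambda$. Interchanging $\mu_i$ and $\mu_{i+1}$ multiplies $c(\mu)$ by $\sigma(\mu_i,\mu_{i+1})$.
\end{Lem}
\begin{proof}
We may assume $\mu_i=a>b=\mu_{i+1}$. Write $x=x_i$ and $z=x_{i+1}$. Consider the terms of $\phi$ that have degree $a+b$ in $x,z$ and exponent $\mu_j$ in every other $x_j$. Their factor depending on $x,z$ has the form $\sum_r\gamma_r(xz)^r(x+z)^{a+b-2r}$. If $r$ is the least index with $\gamma_r\neq0$, the monomial $x^{a+b-r}z^r$ occurs in it. The maximality of $\lambda$ then gives $r\geq b$. Hence $x^az^b$ and $x^bz^a$ occur only through $\gamma_b(xz)^b(x^{a-b}+z^{a-b})$, and their coefficients differ by the factor $(-1)^{b(a-b)}=\sigma(a,b)$.
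\end{proof}

In particular, if $\phi\neq 0$ lies in all $R_i$, then every permutation of its shape $\lambda$ occurs in $\phi$, and $x^\lambda$ is its leading monomial in the lexicographic order.

\begin{theorem}\label{main}
Let $\om$ not be a root of unity, and let $\ell$ be any positive even integer.
\begin{enumerate}
\item[{\rm(i)}] The elements $T_1^{m_1}\cdots T_N^{m_N}$ form a basis of the algebra of first integrals of $\d_{t_\ell}$ in $\fB_M$. The map $\rho$ is an isomorphism of this algebra onto $\OL_N$.
\item[{\rm(ii)}] The finite products $T_1^{m_1}T_2^{m_2}\cdots$ form a basis of the algebra of first integrals of $\d_{t_\ell}$ in $\widehat\fB$. This algebra is isomorphic to $\OL$.
\item[{\rm(iii)}] The local first integrals in $\widehat\fB$ are the linear combinations of $1$, $T_1$ and $\hH_2,\hH_4,\hH_6,\ldots$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is enough to consider homogeneous first integrals.

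(i) The $T_k$ are first integrals by (\ref{commute}). The leading exponent $\lambda$ of $e_1^{m_1}\cdots e_N^{m_N}$ is given by $\lambda_k=m_k+\cdots+m_N$, so each nonincreasing $\lambda$ arises exactly once. This proves linear independence. If $f\neq0$ is a first integral, then $\rho(f)\neq0$ by Lemma \ref{inj}, and its leading exponent is nonincreasing by Lemmas \ref{rank1} and \ref{swap}. Subtracting a multiple of a suitable $T_1^{m_1}\cdots T_N^{m_N}$ lowers this exponent. After finitely many steps the remainder is annihilated by $\rho$, and so it is zero.

(ii) Restrict a first integral of degree $d$ to an interval with at least $2d$ sites. By (i), the restriction is a unique combination of the ordered products of the $T_k$ of degree $d$. By uniqueness, its coefficients do not change when the interval is enlarged. The relations among the $T_k$ are those that hold in every $\OL_N$.

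(iii) Let $f$ be a local first integral of degree $d\geq2$. If $d$ is even, subtract a multiple of $\hH_d$ so that $u_1^d$ does not occur in $f$. Suppose that $f\neq0$. Restrict it to $\fB_M$, with $N\geq d$ so large that no monomial contains both $x_1$ and $x_N$. By (i) and (ii), $\rho(f)\neq0$. All permutations of its shape occur in it, so the shape is $(d,0,\ldots,0)$, and all $x_i^d$ occur with the same nonzero coefficient. Thus $d$ is odd.

Now keep only $x=x_1$ and $z=x_N$. We find that $x^d+z^d$ lies in the algebra generated by $x+z$ and $xz$. Since $(x+z)^2=x^2+z^2$ and $(xz)^2=-x^2z^2$, we have
\[
x^d+z^d=\varphi\,(x+z)+\psi\,xz(x+z)=(\varphi+\psi z^2)x+(\varphi-\psi x^2)z,
\]
with $\varphi,\psi$ symmetric polynomials in $x^2,z^2$. Hence $\psi\,(x^2+z^2)=x^{d-1}-z^{d-1}$. The left-hand side is symmetric, while the right-hand side is antisymmetric and nonzero. This contradiction shows that $f=0$.
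\end{proof}

Put $T(z)=\sum_kT_kz^k$ and $T^+(z)=\sum_k(-1)^{k(k-1)/2}T_kz^k$. Then $\rho$ maps $T(z)T^+(-z)$ to
\[
(1+zx_N)\cdots(1+zx_1)(1-zx_1)\cdots(1-zx_N)=\prod_i(1-z^2x_i^2).
\]
So we recover the generating function of \cite{WCM}:
\begin{equation}\label{gen}
T(z)T^+(-z)=\exp\Bigl(-\sum_{m\geq1}\frac{z^{2m}}m\hH_{2m}\Bigr)=:\sum_{k\geq0}(-1)^kD_kz^{2k}.
\end{equation}
Here $D_k$ is a polynomial in $\hH_2,\ldots,\hH_{2k}$, and $\rho(D_k)$ is the $k$-th elementary symmetric polynomial in the $x_i^2$.

By (\ref{gen}), the coefficients of $\hH_\ell$ are Laurent polynomials in $\om$. Hence $\hH_\ell$ is defined for every $\om\in\C^*$, and (\ref{Heis}), (\ref{commute}) and (\ref{gen}) remain valid. Likewise, a relation with constant coefficients among the $e_k$ holds among the $T_k$ for generic $\om$, and therefore for all $\om$. Thus for every $\om\in\C^*$ the $T_k$ satisfy (\ref{rel}), and $\rho$ maps the subalgebra of $\fB_M$ that they generate isomorphically onto $\OL_N$.

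\subsection{Supercharges and the spectrum}

The relation $\hH_2=T_1^2$ says that $T_1$ is a supercharge. It is the first term of the sequence of first integrals
\[
Q_0=T_1,\qquad Q_{j+1}=\tfrac12[T_2,Q_j].
\]

\begin{theorem}\label{susy}
For every $\om\in\C^*$ we have $Q_iQ_j+Q_jQ_i=2(-1)^iS_{i+j}$, where
\begin{equation}\label{tanh}
\sum_{j\geq0}S_jz^{j+1}=\tanh\Bigl(\hH_2z+\hH_6\frac{z^3}3+\hH_{10}\frac{z^5}5+\cdots\Bigr).
\end{equation}
Let $W$ be a joint eigenspace of the Hamiltonians in a $\fB_M$-module, and write the eigenvalues as $\hH_{2m}=\eta_1^m+\cdots+\eta_N^m$. If $\eta_i+\eta_j\neq0$ for all $i\leq j$, then $W$ is a module over the Clifford algebra of a nondegenerate form of rank $N$. In particular, $\dim W$ is infinite or divisible by $2^{\lfloor N/2\rfloor}$.
\end{theorem}
\begin{proof}
We may compute in $\OL_N$. Put $y_i=x_i^2$. Since
\[
\tfrac12[e_2,x_k]=y_k\Bigl(\sum_{i>k}x_i-\sum_{i<k}x_i\Bigr),
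\]
each $\rho(Q_j)$ is a linear combination of the $x_i$ with coefficients in $\C[y_1,\ldots,y_N]$. The anticommutators of the $\rho(Q_j)$ are therefore central. Applying the derivation $[e_2,\,\cdot\,]$ to them shows that replacing $(i,j+1)$ by $(i+1,j)$ changes the sign. It remains to compute $S_j=\frac12(Q_0Q_j+Q_jQ_0)$.

Write $\sum_j\rho(Q_j)z^j=\sum_iv_ix_i$. Then the left-hand side of (\ref{tanh}) is mapped to $s=z\sum_iy_iv_i$, and the recursion for $Q_j$ reads
\[
v_i=1+z\sum_{k<i}y_kv_k-z\sum_{k>i}y_kv_k .
\]
Consequently
\[
(1-zy_1)v_1=1-s,\qquad(1-zy_{i+1})v_{i+1}=(1+zy_i)v_i,\qquad(1+zy_N)v_N=1+s .
\]
Thus $(1+s)/(1-s)=\prod_i(1+zy_i)/(1-zy_i)$, which is (\ref{tanh}).

The $Q_j$ preserve $W$. On $W$ we have $\sum_jS_j\zeta^{-j-1}=(A-B)/(A+B)$, where $A=\prod(\zeta+\eta_i)$ and $B=\prod(\zeta-\eta_i)$. By Kronecker's theorem \cite[Chapter XV]{Gan}, the Hankel determinant $\det(S_{i+j})_{0\leq i,j<N}$ is nonzero exactly when this fraction is in lowest terms. That happens exactly when $\eta_i+\eta_j\neq0$ for all $i\leq j$. In this case $Q_0,\ldots,Q_{N-1}$ satisfy nondegenerate Clifford relations on $W$.
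\end{proof}

\begin{Cor}
Let $\om$ not be a root of unity. The centre of the algebra of first integrals is generated by the Hamiltonians in the case of $\widehat\fB$, and in the case of $\fB_M$ with $N$ even. If $N$ is odd, it is generated by the Hamiltonians and $T_N$.
\end{Cor}
\begin{proof}
The Hankel determinant is a nonzero polynomial in the $y_i$. So each $x_i$ is a combination of the $\rho(Q_j)$ over $\C(y_1,\ldots,y_N)$, and a central element of $\OL_N$ is central in $\OP_N$. A monomial $x^\lambda$ is central if and only if all $\lambda_i$ are even, or $N$ and all $\lambda_i$ are odd. The nonincreasing exponents of this kind are the leading exponents of the products of the $\rho(D_k)$ and, for odd $N$, of $e_N$. We subtract such products as in Theorem \ref{main}. For $\widehat\fB$, take $N$ even and larger than the degree.
\end{proof}

\begin{Ex}
Formulas (\ref{gen}) and (\ref{tanh}) give
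\[
\hH_4=T_1^4+2T_2^2-4T_4,\qquad Q_0Q_1=-Q_1Q_0,\qquad 3Q_1^2=\hH_2^3-\hH_6 .
\]
\end{Ex}

At suitable roots of unity the numbers $\eta_i$ can be found. We use a product of transfer matrices, as Baxter and Fendley did for the clock chain \cite{Bax,Fen}.

\begin{theorem}\label{roots}
Let $\om$ be a primitive root of unity of order $2r$ with $r$ even. Let $M=2N$ and $\beta_1,\ldots,\beta_M\in\C^*$. There is a unique irreducible $\fB_M$-module $V$ on which $u_n^{2r}=\beta_n$, and $\dim V=(2r)^N$. Suppose that in the factorisation
\[
\sum_{S\ {\rm sparse}}(-\zeta)^{|S|}\prod_{n\in S}\beta_n=\prod_{i=1}^N(1-\zeta\xi_i^r)
\]
the numbers $\xi_i^r$ are nonzero and distinct. Then the Hamiltonians are simultaneously diagonalisable on $V$. Their joint eigenvalues are
\[
\hH_{2m}=\sum_{i=1}^N(\om^{2s_i}\xi_i)^m,\qquad (s_1,\ldots,s_N)\in(\Z/r\Z)^N,
\]
and each has multiplicity $2^N$.
\end{theorem}
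\begin{proof}
Let $u_M^{\k_M}\cdots u_1^{\k_1}$ be central, and put $\k_0=\k_{M+1}=0$. Commuting it with $u_n$ gives $\om^{\k_{n+1}-\k_{n-1}}=\pm1$. Since $M$ is even, $r$ divides every $\k_n$. Then all $\k_n$ are even, all the signs are $+$, and $2r$ divides every $\k_n$. Conversely, the $u_n^{2r}$ are central. So $\fB(\beta)=\fB_M/\langle u_n^{2r}-\beta_n\rangle$ is a twisted group algebra of $(\Z/2r\Z)^M$ with trivial centre. It is thus a matrix algebra of size $(2r)^N$.

By (\ref{gen}),
\[
\Pi(z):=\prod_{j=0}^{r-1}T(\om^jz)T^+(-\om^jz)=\exp\Bigl(-\sum_{m\geq1}\frac{z^{2rm}}m\hH_{2rm}\Bigr),
\]
and this is central by (\ref{Heis}). It is a product of $2r$ sums over sparse sets, so its monomials satisfy $\k_n+\k_{n+1}\leq2r$. Hence they have the form $\prod_{n\in S}u_n^{2r}$ with $S$ sparse. Restriction to $S$ turns $\Pi(z)$ into $\prod_{n\in S}(1-z^{2r}u_n^{2r})$, which determines the coefficients. So $\Pi(z)$ acts on $V$ as $\prod_i(1-z^{2r}\xi_i^r)$.

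The Hamiltonians generate the ring of symmetric polynomials in $y_1,\ldots,y_N$, and $\Pi(z)$ corresponds to $\prod_i(1-z^{2r}y_i^r)$. This ring is free of rank $r^N$ over the symmetric polynomials in the $y_i^r$. It therefore acts on $V$ through a quotient of dimension $r^N$. The quotient has the $r^N$ distinct characters listed in the theorem, and so it is semisimple.

The regular representation of $\fB(\beta)$ is a multiple of $V$, so it remains to show that the multiplicities in it are equal. It is defined for all $\beta\in\C^M$ and has a fixed monomial basis. On the connected set where the $\xi_i^r$ are nonzero and distinct, the multiplicities are locally constant. Thus we may take $\beta_2=\beta_4=\cdots=0$, with $\beta_1,\beta_3,\ldots$ nonzero and distinct. Filter by the degree in $u_2,u_4,\ldots$. On the associated graded space $\hH_{2m}$ acts as $\sum_i y_i^m$. This space is a free module over $\C[y_1,\ldots,y_N]/\langle y_i^r-\beta_{2i-1}\rangle$, so all characters occur equally often.
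\end{proof}

\subsection{Periodic quantum Volterra system}

Let $M=2N\geq4$. The periodic algebra $\fB_M^{\rm per}$ has generators $u_n$, $n\in\Z/M\Z$, with $u_nu_{n+1}=\om_nu_{n+1}u_n$ and with distinct non-neighbouring generators anticommuting. As in \cite{CMW24}, the elements
\[
B_1=u_{M-1}\cdots u_3u_1,\qquad B_2=u_M\cdots u_4u_2
\]
satisfy $u_nB_i=(-1)^{N-1}B_iu_n$ and $B_1B_2=B_2B_1$.

For even $\ell\leq M-2$ we define $\hH_\ell$ by (\ref{ham}), with $k\in\Z/M\Z$. For $k<N$ we take for $D_k$ the same polynomial in the Hamiltonians as in (\ref{gen}). For odd $k$ we let $T_k$ be the sum of the products of $k$ distinct, pairwise non-neighbouring generators, taken in cyclically decreasing order. A cyclic permutation of an odd number of anticommuting factors does not change their product, so $T_k$ is well defined. For $1\leq k\leq N-1$ put
\[
I_k=T_k\quad(k\ \mbox{odd}),\qquad I_k=D_k\quad(k\ \mbox{even}).
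\]

\begin{theorem}\label{per}
Let $\om$ not be a root of unity, and let $\ell\leq M-2$ be even. The periodic flow $\d_{t_\ell}$ is well defined on $\fB_M^{\rm per}$, and $(1-\om^\ell)\d_{t_\ell}(u_n)=[\hH_\ell,u_n]$. The elements $I_1,\ldots,I_{N-1}$ commute with each other, and the products
\begin{equation}\label{basis}
B_2^{m_0}I_1^{m_1}\cdots I_{N-1}^{m_{N-1}}B_1^{m_N}
\end{equation}
form a basis of the algebra of first integrals of $\d_{t_\ell}$.
\end{theorem}
\begin{proof}
Let $\rho_m$ set $u_m=0$. It maps $\fB_M^{\rm per}$ onto an open chain with $M-1$ sites, and it sends $\hH_\ell$, $T_k$ and $K_n^{(\ell)}$ to the corresponding elements of that chain. If no monomial of $f$ contains all the generators, and $\rho_m(f)=0$ for all $m$, then $f=0$.

This observation applies to $[\hH_\ell,u_n]-(1-\om^\ell)K_n^{(\ell)}$, and to $[T_k,T_{k'}]$ for odd $k,k'<N$, since their degrees are less than $M$. It applies to $[\hH_\ell,T_k]$ too: each monomial of $\hH_\ell$ omits two neighbouring generators, and no monomial of $T_k$ contains both. By (\ref{Heis}), (\ref{rel}) and (\ref{commute}), all these elements vanish. In particular, the flow descends to an inner derivation of $\fB_M^{\rm per}$.

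The flows commute, so $[\hH_\ell,\hH_{\ell'}]$ is central, and hence is a combination of central monomials. But two monomials whose product is central commute with each other, so a commutator contains no central monomial. Thus $[\hH_\ell,\hH_{\ell'}]=0$, and all the products (\ref{basis}) are first integrals.

Let $f$ be a homogeneous first integral, and let $\rho$ again set the generators with even index to zero. Suppose that $\rho(f)\neq0$, with shape $\lambda$. By Lemma \ref{rank1} for $\rho_M(f)$, we have $\rho(f)\in R_i$ for $1\leq i<N$. We claim that
\begin{equation}\label{parity}
\lambda_j\equiv\lambda_{j+1}\pmod 2\qquad\mbox{for all even}\ j<N .
\end{equation}
Put $a=\lambda_j$ and $b=\lambda_{j+1}$. Let $\gamma$ be the sequence of the other parts of $\lambda$, and $|\gamma|$ their sum. We compute the ratio $c(b,\gamma,a)/c(a,\gamma,b)$ in two ways. First, interchange $a$ and $b$ through adjacent transpositions. Of the parts of $\gamma$, $j-1$ are at least $a$ and the others are at most $b$. So Lemma \ref{swap} gives the ratio
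\[
\sigma(a,b)\prod_i\sigma(a,\gamma_i)\sigma(b,\gamma_i)=\sigma(a,b)(-1)^{(a+b)(|\gamma|+j-1)} .
\]
Second, apply Lemmas \ref{rank1} and \ref{swap} to $\rho_{M-2}(f)$, for which the variables come in the order $x_N,x_1,\ldots,x_{N-1}$. Moving $x_N^b$ to the front of the first monomial gives the sign $(-1)^{b(a+|\gamma|)}$, and moving $x_N^a$ to the front of the second gives $(-1)^{a(b+|\gamma|)}$. The ratio is therefore $\sigma(a,b)(-1)^{(a+b)|\gamma|}$. Hence $(a+b)(j-1)$ is even, which proves (\ref{parity}).

The leading monomial of $\rho(I_k)$ is $x_1\cdots x_k$ for odd $k$ and $x_1^2\cdots x_k^2$ for even $k$. That of $\rho(B_1)$ is $x_1\cdots x_N$. So the products (\ref{basis}) with $m_0=0$ realise every nonincreasing exponent satisfying (\ref{parity}) exactly once. Subtracting a combination of them, we may assume that $\rho(f)=0$. By Lemma \ref{inj}, $\rho_m(f)=0$ for every even $m$. Thus every monomial of $f$ contains all of $u_2,u_4,\ldots,u_M$, and $f=B_2f'$. The element $f'$ is a first integral of lower degree, because $B_2$ commutes with $\hH_\ell$ and there are no zero divisors. Induction on the degree shows that the products (\ref{basis}) span. Their independence follows by applying $\rho$, cancelling $B_2$ and repeating.
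\end{proof}

The centre of $\fB_M^{\rm per}$ has transcendence degree two and contains $B_1^2$ and $B_2^2$ \cite{CMW24,MV}. Theorem \ref{per} provides $N-1=\frac12(M-2)$ commuting first integrals that are algebraically independent over $\C[B_1^2,B_2^2]$. So the system is integrable, in the sense of \cite{CMW24}, for every even period. For odd $N$ the algebra of first integrals is a commutative polynomial algebra. For even $N$ the only noncommutativity among its generators is that $B_1$ and $B_2$ anticommute with $T_1,T_3,\ldots$.

\begin{Ex}
For $M=4$ the generators are $T_1,B_1,B_2$, so the integrals found in \cite{CMW24} generate all the others. For $M=8$ the generators are $T_1,D_2,T_3,B_1,B_2$. The cubic integral $T_3$ is not a polynomial in $T_1$, $B_1$, $B_2$ and the Hamiltonians, since the only such polynomials of degree three are the multiples of $T_1^3$. On open chains, (\ref{gen}) and (\ref{rel}) give $D_3=2T_1T_5-T_3^2$. This relation has degree less than $8$, so it holds for $M=8$, where $T_5=0$. Thus
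\[
6\,T_3^2=-\hH_2^3+3\hH_2\hH_4-2\hH_6 .
\]
\end{Ex}

\section{Summary and Discussion}

We have made the Hamiltonians and the flows of the non-deformation quantisation fully explicit. For $\om$ not a root of unity, we have also found all first integrals on the infinite lattice, on open chains and on periodic chains. The Hamiltonians of \cite{CMW24} correspond to the even power sums $\sum x_i^{2m}$. The sum $\sum x_i^d$ with odd $d>1$ is not an odd symmetric polynomial, and this is why there are no local integrals of odd degree other than $T_1$. The noncentral integrals account for the degeneracy of the spectrum.

Some questions remain open. At roots of unity there are additional first integrals, such as central powers of the generators. We have not classified them, and Theorem \ref{roots} covers only orders divisible by four. In the periodic case we have treated the flows with $\ell\leq M-2$, which already carry a complete set of integrals. Our spectral statements are algebraic. It would be interesting to realise the $u_n$ as self-adjoint operators for generic $\om$ on the unit circle, and to construct the joint eigenfunctions, which by Theorem \ref{susy} generically form Clifford modules.

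\end{document}
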